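\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{direction}{Direction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\len}{len}
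\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\extra}{extra}
\DeclareMathOperator{\idle}{idle}
\DeclareMathOperator{\err}{err}

\title{Flow Sparsification Requires Uncomputable Size,\\ Even for Three Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exact flow sparsifier of a network with $k$ terminals is a smaller network that can route the same multicommodity demands between them. Krauthgamer and Mosenzon [SODA 2023] showed that its size cannot be bounded in terms of $k$. Their argument needs only three demand vectors, whose entries grow with the size of the network. This leaves room for a bound in terms of the demands that one wishes to preserve.

We prove that no computable bound of this kind exists. For a fixed number of terminals, the size needed to preserve the feasibility or infeasibility of three integral demand vectors is not bounded by any computable function of their entries. The reason is that a basic question about fractional routing is undecidable: \emph{given three demand vectors, must every undirected network that can route the first, and can route the second, be able to route the third?} With one premise instead of two, the question is a linear program [Oriolo, Math.\ Oper.\ Res.\ 2008]. Its analogue for cuts is decidable with any number of premises.

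The proof is a reduction from Hilbert's tenth problem. Two of the demands force a network to satisfy linear recurrences, and the metric that certifies the infeasibility of the third determines how many steps each recurrence takes.
\end{abstract}

\newpage

\section{Introduction}

Vertex sparsification replaces a large network by a small one that looks the same from a designated set of terminals. For cuts this is always possible: every $k$-terminal network has a \emph{mimicking network}, with the same minimum terminal cuts and at most $2^{2^k}$ vertices~\cite{HKNR98}. Besides compressing networks, this bound reduces the question of which cut values can occur together to a finite computation. For multicommodity flows, Krauthgamer and Mosenzon~\cite{KM23} proved that no bound in terms of $k$ exists. We show that the corresponding questions about flows have no algorithm at all.

A \emph{network} is a finite undirected graph $G=(V,E,c)$ with capacities $c:E\to\bbR_{\ge0}$ and a set $T\subseteq V$ of $k$ terminals. A \emph{demand vector} $\bd\in\bbR_{\ge0}^{\binom T2}$ is \emph{feasible} in $G$ if one can simultaneously send $d_{uv}$ units of fractional flow between each pair of terminals $u,v$, with total flow at most $c(e)$ on each edge $e$. The feasible vectors form the \emph{demand polytope} $\cD(G)$. An \emph{exact flow sparsifier} of $G$ is a network $G'$ on the same terminals with $\cD(G')=\cD(G)$~\cite{LM10,KM23}.

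To understand which polytopes arise in this way, the first thing to ask is which points force which others.

\begin{definition}[Domination]
Demand vectors $\bd_1,\dots,\bd_m$ on $T$ \emph{dominate} a demand vector $\bd^*$ if every network $G$ with terminal set $T$ and $\bd_1,\dots,\bd_m\in\cD(G)$ also has $\bd^*\in\cD(G)$.
\end{definition}

The vectors $\bd_j$ are routed one at a time, and the number of non-terminal vertices is not restricted. For $m=1$, Oriolo~\cite{Ori08} showed that $\bd_1$ dominates $\bd^*$ if and only if $\bd^*$ is feasible in the network on $T$ whose capacities are $\bd_1$. This can be checked in polynomial time.

\subsection{Results}

Our main result is that the next case, $m=2$, is undecidable.

\begin{theorem}\label{thm:main}
There exist a terminal set $T$ and rational demand vectors $\bd_1,\bd^*$ on $T$ such that no algorithm decides, given a rational demand vector $\bd_2$ on $T$, whether $\bd_1,\bd_2$ dominate $\bd^*$.
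\end{theorem}

A failure of domination can be found by searching through all finite networks. Hence the theorem also implies that no sound proof system with checkable proofs derives all valid dominations. The theorem remains true if only networks of pathwidth at most $3|T|$ are considered (Remark~\ref{rem:pathwidth}).

Theorem~\ref{thm:main} rules out even a very weak form of sparsification. Say that two networks \emph{agree} on a demand vector if it is feasible in both or in neither. Let $S_k(N)$ be the least number with the following property: for every $k$-terminal network $G$ and every three integral demand vectors with entries at most $N$, some network with at most $S_k(N)$ vertices agrees with $G$ on all three. This number is finite, because there are finitely many triples and each has at most eight feasibility patterns.

\begin{theorem}\label{thm:size}
There is a constant $k_0$ such that for every $k\ge k_0$ and every computable function $f:\bbN\to\bbN$, we have $S_k(N)>f(N)$ for infinitely many $N$.
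\end{theorem}

The closest earlier result is that of~\cite{KM23}. It is observed there that a steep facet of the demand polytope is witnessed by two feasible vectors and one infeasible vector. That argument gives $S_6(N)=\Omega\big((\log N/\log\log N)^{1/4}\big)$, using networks with $O(N)$ vertices. Theorem~\ref{thm:size} replaces this rate by one that no computable function bounds. The price is a large constant $k_0$, which we have not tried to optimize. The number three cannot be lowered, as we explain in Section~\ref{sec:three}.

\subsection{Techniques and Proof Outline}

The basic gadget is a ladder, made of two parallel paths joined by rungs. A unit of flow that enters at the left end of one path and leaves at the right end of the other may cross at any rung, and all of these routes are equally long. The amount that crosses to the left of position $x$ is a nondecreasing function of $x$, which we regard as a variable. When several ladders share a path, its capacity at $x$ is a linear expression in their variables. If the ladders are attached at different offsets, the variables are evaluated at shifted arguments.

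The demand $\bd_1$ creates the ladders, and $\bd_2$ imposes lower bounds on the capacities of the shared paths. Neither of them specifies the lengths of the paths or the offsets. Those come from the metric that certifies the infeasibility of $\bd^*$, so they are existentially quantified. A recurrence with step $\theta$ on a path of length $\tau$ runs for about $\tau/\theta$ steps, and these step counts are the unknowns of a Diophantine equation. The following definition isolates the resulting problem.

\begin{definition}[Shift System]
Fix an integer $r\ge1$. A \emph{layout} is a tuple of reals $0\le\eta\le\theta\le\tau_1\le\dots\le\tau_r$. Write $L=\tau_r+\theta+\eta$. The \emph{marks} are the $r+7$ expressions
\[
 -\theta,\ \ -\eta,\ \ 0,\ \ \theta,\ \ \tau_1,\ \dots,\ \tau_r,\ \ \tau_r+\eta,\ \ \tau_r+\theta,\ \ L,
\]
which are listed in nondecreasing order. A layout is \emph{strict} if its marks have distinct values.

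A \emph{shift system} $\Sigma$ consists of finitely many variables and finitely many constraints
\begin{equation}\label{eq:constraint}
 \sum_j \pm\, z_j(x+s_j)\ \ge\ b\qquad\text{for all }x\in[\alpha,\beta).
\end{equation}
Each term specifies a sign, a variable $z_j$ (repetitions are allowed), and a shift $s_j\in\{0,\eta,\theta\}$. The endpoints $\alpha,\beta$ are marks that lie, in the list above, between the marks $-s_j$ and $L-s_j$ for every $j$. The right-hand sides are not part of $\Sigma$. We write $\Sigma(\bb)$ for the system whose right-hand sides are given by a vector $\bb$ of rationals in $[-1,1]$.

An \emph{assignment} on a layout gives each variable a nondecreasing function $[0,L)\to[0,1]$. Its \emph{violation} is the sum, over all constraints, of $\int_\alpha^\beta\big(b-\sum_j\pm z_j(x+s_j)\big)^+dx$. A \emph{solution} is an assignment of right-continuous step functions, with finitely many steps, that satisfies all the constraints.
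\end{definition}

Theorem~\ref{thm:main} is the combination of two propositions. The first is proved in Section~\ref{sec:diophantine}, and the second in Sections~\ref{sec:frame}--\ref{sec:soundness}.

\begin{proposition}[Diophantine Encoding]\label{prop:encoding}
There exist an undecidable set $\cA\subseteq\bbN$, a shift system $\Sigma$, and a computable map $a\mapsto\bb(a)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $a\in\cA$, then $\Sigma(\bb(a))$ has a solution on some strict layout.
\item If $a\notin\cA$, then every assignment for $\Sigma(\bb(a))$, on every layout, has violation at least $\eta$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Simulation by Flows]\label{prop:simulation}
For every shift system $\Sigma$ there exist a terminal set $T$, rational demand vectors $\bd_1,\bd^*$, and a computable map $\bb\mapsto\bd_2(\bb)$ with the following properties.
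\begin{enumerate}[label=(\roman*)]
\item If $\Sigma(\bb)$ has a solution on some strict layout, then $\bd_1,\bd_2(\bb)$ do not dominate $\bd^*$.
\item If every assignment for $\Sigma(\bb)$, on every layout, has violation at least $\eta$, then $\bd_1,\bd_2(\bb)$ dominate $\bd^*$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:simulation} to the system of Proposition~\ref{prop:encoding}. Then $\bd_1,\bd_2(\bb(a))$ dominate $\bd^*$ if and only if $a\notin\cA$.
\end{proof}

Most of the work goes into Proposition~\ref{prop:simulation}(ii), which concerns all networks and all metrics, including those that contain no ladders. The parameter $\eta$ can be arbitrarily small, so every departure from the intended structure must be charged at a linear rate that does not depend on the network.

\subsection{Sparsifiers for Three Demands}\label{sec:three}

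\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $k_0=|T|$ for the set $T$ of Theorem~\ref{thm:main}. For $k>k_0$, add terminals with zero demand. Suppose that $S_k(N)\le f(N)$ for all large $N$. After changing finitely many values of $f$, this holds for all $N$.

Given $\bd_2$, multiply $\bd_1,\bd_2,\bd^*$ by a common denominator, which does not affect domination, and let $N$ be the largest entry. Domination fails if and only if some choice of capacities on the complete graph with $f(N)$ vertices makes $\bd_1$ and $\bd_2$ feasible and $\bd^*$ infeasible. This is a first-order sentence over the reals, so it can be decided~\cite{Tar51}. That contradicts Theorem~\ref{thm:main}.
\end{proof}

For two demand vectors, no non-terminal vertices are needed. The only nontrivial pattern has one feasible vector $\bd_1$ and one infeasible vector, and by Oriolo's theorem the network on $T$ with capacities $\bd_1$ has the same pattern.

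Theorem~\ref{thm:size} also contrasts with a theorem of Seymour~\cite{Sey15}. When the capacities and the demands are integral, an infeasible demand remains infeasible in a contraction whose size is bounded by a function of the total demand. Contraction also keeps every feasible demand feasible. It was shown in~\cite{KM23} that this bound must depend on the demand. Theorem~\ref{thm:size} shows that without integral capacities there is no computable bound, even if arbitrary networks are allowed in place of contractions and only two feasible demands must be kept.

\subsection{Related Work}

Vertex sparsifiers for cuts and flows go back to~\cite{HKNR98,Moi09,LM10}. Flow sparsifiers with non-terminal vertices were studied by Chuzhoy~\cite{Chu12} and by Andoni, Gupta, and Krauthgamer~\cite{AGK14}, and exact ones for quasi-bipartite graphs by Das, Kumar, and Vaz~\cite{DKV24}. Chen and Tan~\cite{CT24} showed that contraction-based sparsifiers of six-terminal networks need unbounded size even for quality $1+10^{-18}$. Further lower bounds for contractions appear in~\cite{CTY26}. In the other direction, it is shown in~\cite{CT24} that with at most five terminals, any metric certificate of infeasibility can be moved to a contraction with at most $30$ vertices. Domination is therefore decidable for $k\le5$. Our results concern exact feasibility and give no new bound for approximate sparsifiers.

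Designing a network for several demand vectors that occur at different times is a classical problem~\cite{GH64}, and domination is used there to discard redundant vectors~\cite{Ori08,BPP11}. On a fixed graph, domination is a containment between two polyhedra of capacity vectors, so it is decidable.

Hatami and Norine~\cite{HN11} used Hilbert's tenth problem to show that linear inequalities between homomorphism densities are undecidable. Li~\cite{Li23} proved that network coding is undecidable. Our problem involves only fractional routing, which in each single network is a linear program.

We use several known ideas. Polynomials are encoded as entries of products of matrix powers, as in~\cite{BHHKP08}. The rigidity of complete bipartite metrics is classical~\cite{Avi80}. Differences of distances to two terminals serve as coordinates in the theory of two-commodity flows and tight spans; see~\cite{Kar98,CT24}. The idea of forcing a long chain of crossings with a fixed number of terminals, and of witnessing it by three demand vectors, comes from~\cite{KM23}.

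\subsection{Preliminaries}

A \emph{semimetric} is a metric in which distinct points may be at distance zero. For a semimetric $\delta$ on $V$, let
\[
 \cost(\delta)=\sum_{uv\in E}c(uv)\,\delta(u,v),\qquad \ip{\bd}{\delta}=\sum_{\{u,v\}\subseteq T}d_{uv}\,\delta(u,v).
\]
For $S\subseteq V$, let $c(S)$ be the capacity of the edges leaving $S$, and let $\bd(S)$ be the total demand of the pairs that $S$ separates. If $\bd$ is feasible, then $c(S)\ge\bd(S)$. We use three standard results.

\begin{theorem}[\cite{Iri71,OK71}]\label{thm:duality}
A demand vector $\bd$ is feasible in $G$ if and only if $\cost(\delta)\ge\ip{\bd}{\delta}$ for every semimetric $\delta$ on $V$.
\end{theorem}

\begin{theorem}[\cite{Hof52}]\label{thm:hoffman}
For every feasible system of linear inequalities there is a constant $H$ such that every point violating each inequality by at most $\sigma$ is within $\ell_\infty$-distance $H\sigma$ of a point that satisfies the system.
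\end{theorem}

\begin{theorem}[Davis, Putnam, Robinson, and Matiyasevich; see~\cite{Mat93}]\label{thm:mrdp}
For every recursively enumerable set $\cA\subseteq\bbN$ there is an integer polynomial $R(a,x_1,\dots,x_l)$ such that $a\in\cA$ if and only if $R(a,\cdot)$ has a zero in $\bbZ^l$.
\end{theorem}

Given $\delta$, a path $\pi$ from $u$ to $u'$ has length $\len(\pi)$ and \emph{excess} $\exc(\pi)=\len(\pi)-\delta(u,u')$. For a function $\varphi:V\to\bbR$, an edge \emph{crosses level $x$} if exactly one of its ends has $\varphi\le x$. Let $\extra_x(\pi)$ be the number of edges of $\pi$ that cross level $x$, minus $1$ if exactly one of $u,u'$ has $\varphi\le x$. This is a nonnegative integer.

\begin{lemma}\label{lem:levels}
Let $\pi$ be a path from $u$ to $u'$, and suppose $\delta(a,u')=\delta(a,u)+\delta(u,u')$. Let $\varphi$ be either $\delta(a,\cdot)$ or $\pm\frac12(\delta(a,\cdot)-\delta(a',\cdot))$ plus a constant, where $a'$ is any vertex. Then $\int_\bbR\extra_x(\pi)\,dx\le\exc(\pi)$.
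\end{lemma}

\begin{proof}
The integral is twice the smaller of the total increase and the total decrease of $\varphi$ along $\pi$, so we may assume that the sign is $+$. Along an edge from $v$ to $v'$, the function $\varphi$ decreases by at most $\frac12\big(\delta(v,v')-\delta(a,v')+\delta(a,v)\big)$. These quantities are nonnegative and sum to $\exc(\pi)/2$.
\end{proof}

\section{Diophantine Encoding (Proof of Proposition~\ref{prop:encoding})}\label{sec:diophantine}

Let $\cA$ be recursively enumerable and undecidable, and let $R$ be the polynomial from Theorem~\ref{thm:mrdp}. Set $r=2l$ and
\[
 P_a(n_1,\dots,n_r)=1-R(a,\ n_1-n_2,\ \dots,\ n_{r-1}-n_r)^2 .
\]
If $a\notin\cA$, then $P_a\le0$ on $\bbZ^r$. If $a\in\cA$, then $P_a(n)=1$ for some $n\in\bbZ^r$ with all $n_i\ge2$.

Let $D$ bound the degree of $P_a$ in each variable, for all $a$, and let $K=\{0,\dots,D\}^r$. We can compute from $a$ the vector $\lambda\in\bbZ^K$ for which $P_a(n)=\sum_{\kappa\in K}\lambda_\kappa\prod_i\binom{n_i}{\kappa_i}$. Let $\gamma=1/(8+8\|\lambda\|_\infty)$.

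Define linear maps $M_1,\dots,M_r$ on $\bbR^K$ by $(M_ig)_\kappa=\frac14(g_\kappa+g_{\kappa+e_i})$, where entries outside $K$ are zero. These maps commute and have $\ell_\infty$ operator norm at most $\frac12$. By the binomial theorem,
\begin{equation}\label{eq:powers}
 \big(M_1^{n_1}\cdots M_r^{n_r}\lambda\big)_0=4^{-(n_1+\dots+n_r)}P_a(n)\qquad\text{for all }n\in\bbZ_{\ge0}^r .
\end{equation}

The variables of $\Sigma$ are $y_\kappa$ for $\kappa\in K$, a baseline $y_*$, and one more variable $\zeta$. We abbreviate $g_\kappa=y_\kappa-y_*$, and we let $\tau_0$ denote the mark $0$. The constraints are
\begin{align}
 g(x)&=\gamma\lambda &&\text{for }x\in[0,\theta),\label{eq:init}\\
 4g(x+\theta)&=4M_i\,g(x) &&\text{for }x\in[\tau_{i-1},\tau_i),\quad i=1,\dots,r,\label{eq:step}\\
 \zeta(x+\eta)-\zeta(x)&\le g_0(x) &&\text{for }x\in[\tau_r,\tau_r+\theta),\label{eq:gain}\\
 \zeta(x)&\le0 &&\text{for }x\in[\tau_r,\tau_r+\eta),\label{eq:low}\\
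 \zeta(x)&\ge1 &&\text{for }x\in[\tau_r+\theta,L).\label{eq:high}
\end{align}
Each coordinate of an equation stands for two inequalities, and integer coefficients are written as repeated terms. All constraints then have the form~\eqref{eq:constraint}. Only the right-hand sides of~\eqref{eq:init} depend on $a$.

\paragraph{The case $a\in\cA$.}
Take $n$ with $P_a(n)=1$ and all $n_i\ge2$. Set $\theta=1$, $\tau_i=n_1+\dots+n_i$, and $\eta=1/N$ with $N=\lceil4^{\tau_r}/\gamma\rceil$. This layout is strict.

Let $g^{(0)}=\gamma\lambda$, and let $g^{(j+1)}=M_ig^{(j)}$ for $\tau_{i-1}\le j<\tau_i$. Then $\|g^{(j)}\|_\infty\le2^{-j}/8$. For $x\in[0,L)$ and $j=\min(\lfloor x\rfloor,\tau_r)$, define
\[
 y_*(x)=\tfrac34-\tfrac12\cdot2^{-j},\qquad y_\kappa(x)=y_*(x)+g^{(j)}_\kappa,\qquad \zeta(x)=\tfrac1N\max\big(0,\lfloor N(x-\tau_r)\rfloor\big).
\]
All values lie in $[0,1]$. From $j$ to $j+1$ the baseline grows by $2^{-j}/4$, while each $g_\kappa$ changes by at most $\frac3{16}2^{-j}$. Hence all the functions are nondecreasing. Constraints \eqref{eq:init}, \eqref{eq:step}, \eqref{eq:low}, and~\eqref{eq:high} hold by construction. Constraint~\eqref{eq:gain} holds because its left-hand side is $1/N$, and by~\eqref{eq:powers} its right-hand side is $\gamma4^{-\tau_r}\ge1/N$.

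\paragraph{The case $a\notin\cA$.}
Fix a layout and an assignment. We may assume that $\theta>0$, since otherwise $\eta=0$. For $x\in[0,\theta)$, let $e(x)$ be the total amount by which~\eqref{eq:init} fails at $x$. For $x\in[\theta,\tau_r+\theta)$, let $e(x)$ be the total amount by which~\eqref{eq:step} fails at $x-\theta$.

For $x\in W=[\tau_r,\tau_r+\theta)$, let $x_0<x_1<\dots<x_m=x$ be the progression with step $\theta$ that starts in $[0,\theta)$. Let $n_i$ count the points $x_j$ in $[\tau_{i-1},\tau_i)$. Since the maps $M_i$ are contractions, \eqref{eq:powers} gives
\[
 g_0(x)\ \le\ \gamma4^{-m}P_a(n)+\sum_{j=0}^me(x_j)\ \le\ \sum_{j=0}^me(x_j).
\]
As $x$ ranges over $W$, these progressions partition $[0,\tau_r+\theta)$. Thus $\int_Wg_0$ is at most the violation of \eqref{eq:init} and~\eqref{eq:step}. On the other hand,
\[
 \int_W\big(\zeta(x+\eta)-\zeta(x)\big)\,dx=\int_{\tau_r+\theta}^{L}\zeta-\int_{\tau_r}^{\tau_r+\eta}\zeta .
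\]
The left-hand side is at most $\int_Wg_0$ plus the violation of~\eqref{eq:gain}. The right-hand side is at least $\eta$ minus the violation of \eqref{eq:low} and~\eqref{eq:high}. So the total violation is at least $\eta$, which proves Proposition~\ref{prop:encoding}.

\section{The Terminals and the Three Demands}\label{sec:frame}

We now begin the proof of Proposition~\ref{prop:simulation}. From here on, $C$ denotes a positive constant that depends only on $\Sigma$ and may change from line to line. In particular, $C$ does not depend on $\bb$.

The \emph{incidence graph} of a shift system has a vertex for each variable and each constraint, and an edge for each term. A system is \emph{normal} if every variable occurs in exactly two positive terms and exactly two negative terms, and its incidence graph is simple and has girth at least $8$. The following routine lemma is proved in Appendix~\ref{app:normal}.

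\begin{lemma}\label{lem:normal}
For every shift system $\Sigma$ there is a normal system $\Sigma'$, whose right-hand sides are those of $\Sigma$ together with some fixed ones, with the following properties. A solution of $\Sigma(\bb)$ yields a solution of $\Sigma'(\bb)$ on the same layout. An assignment for $\Sigma'(\bb)$ with violation $\nu$ yields an assignment for $\Sigma(\bb)$, on the same layout, with violation at most $C\nu$.
\end{lemma}

We therefore assume that $\Sigma$ is normal. In exchange, the hypothesis of Proposition~\ref{prop:simulation}(ii) becomes that every assignment has violation at least $\eta/C$.

\subsection{The Frame}

The terminals are the vertices of a graph that we call the \emph{frame}. They are divided into \emph{sites}. A site is a path, ordered from left to right, whose edges are called \emph{horizontal}. Each site is either \emph{upper} or \emph{lower}. All other edges are \emph{vertical}, and each of them joins an upper site to a lower site.

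A \emph{segment} $(v,v')$ is the subpath of a site from $v$ to a later terminal $v'$. A \emph{rectangle} between a two-terminal upper site $(u,u')$ and a segment $(v,v')$ of a lower site consists of the vertical edges $uv$ and $u'v'$. Its \emph{left corners} are $u,v$ and its \emph{right corners} are $u',v'$. The frame is built in three steps.

\paragraph{Bands.}
Each variable gets an upper site with two terminals. Each constraint gets a lower site with $r+7$ terminals, named by the marks. For each term $\pm z(x+s)$ of a constraint, we add a rectangle between the site of $z$ and the segment $(-s,L-s)$ of the constraint's site. These rectangles are called \emph{bands}.

The band of a positive term is directed from the variable to the constraint, and the band of a negative term is directed from the constraint to the variable. The \emph{diagonal} of a band is the pair consisting of its left corner on the tail site and its right corner on the head site.

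\paragraph{Ties.}
To \emph{tie} two segments $I,I'$ of lower sites, we add two upper sites $p,p'$ and a lower site $q$, each with two terminals. We then add four rectangles: between $p$ and $I$, between $p$ and $q$, between $p'$ and $q$, and between $p'$ and $I'$.

We add a lower \emph{reference site} with $r+7$ terminals named by the marks, and a lower \emph{ruler site} with $400$ edges. We make the following ties.
\begin{itemize}
\item Each edge of each constraint site is tied to the corresponding edge of the reference site.
\item In the reference site, $(-\theta,0)$ is tied to $(0,\theta)$ and to $(\tau_r,\tau_r+\theta)$, and $(-\eta,0)$ is tied to $(\tau_r,\tau_r+\eta)$ and to $(\tau_r+\theta,L)$.
\item Each edge of the ruler is tied to the whole reference site.
\end{itemize}

\paragraph{Helpers.}
For every way of choosing one terminal from each lower site built so far, we add an upper one-terminal site, called a \emph{helper}, and join it to the chosen terminals. Lower helpers are defined symmetrically from the upper sites of the first two steps. Finally, we join every upper helper to every lower helper.

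\medskip
Every terminal now has at least three helpers as neighbors. Any two terminals in distinct sites on the same side have a helper as a common neighbor. Two sites are joined by nothing, by a single edge, or by a single rectangle.

Let $\cP$ be the family of paths in the frame that consist either of two vertical edges, or of one vertical edge followed by horizontal edges. The ends of a path of the first kind lie in distinct sites. Call a semimetric on $T$ \emph{taut} if every path in $\cP$ has zero excess.

\begin{lemma}\label{lem:taut}
For every taut semimetric $\delta$ there exist a number $\Lambda\ge0$ and a layout such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every vertical edge has length $\Lambda$.
\item Distances are additive along each site. If $uv$ is a vertical edge and $y$ is in the site of $v$, then $\delta(u,y)=\Lambda+\delta(v,y)$.
\item The two horizontal sides of each rectangle have equal length. On the reference site and on each constraint site, the distances are those between the marks of the layout. Each variable site has length $L$.
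\item Terminals in distinct sites are at distance $2\Lambda$ if the sites are on the same side, and at distance at least $\Lambda$ otherwise.
\item Every site other than the ruler, and every edge of the ruler, has length at most $\Lambda/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a $4$-cycle of vertical edges, the two routes between each pair of opposite vertices have equal length. Hence opposite edges have equal length. There are at least three helpers on each side, so all edges between helpers have a common length $\Lambda$. Every vertical edge $uv$ is opposite to such an edge: take a helper $w\ne u$ adjacent to $v$ and a helper $y\ne v$ adjacent to $u$.

(b) This follows from the paths of the second kind in $\cP$, since subpaths of a path with zero excess have zero excess.

(c) In a rectangle, (b) gives $\Lambda+\delta(v,v')=\delta(u,v')=\Lambda+\delta(u,u')$. Tied segments therefore have equal length. Let $\eta$, $\theta$, and $\tau_i$ be the lengths of the segments $(-\eta,0)$, $(-\theta,0)$, and $(0,\tau_i)$ of the reference site. The ties show that this is a layout with the stated distances.

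(d) Terminals in distinct sites on the same side are the ends of a path of two vertical edges. If $u$ and $v$ are on opposite sides, take a helper $w\ne u$ adjacent to $v$. Then $\delta(u,v)\ge\delta(u,w)-\delta(w,v)=\Lambda$.

(e) Both ends of the ruler are at distance $2\Lambda$ from any lower helper, so the ruler has length at most $4\Lambda$. Its length is $400$ times that of the reference site. No other site is longer than the reference site.
\end{proof}

\subsection{The Demands}

Let $t$ be an integer that is at least $|\cP|$ and exceeds the number of terms in each constraint by at least $2$. Write $\one_{uv}$ for the unit demand between $u$ and $v$.

The vector $\bd_1$ has demand $t$ on every edge of the frame, and demand $1$ on the diagonal of every band.

The vector $\bd_2=\bd_2(\bb)$ has the following nonzero entries.
\begin{itemize}
\item Every vertical edge has demand $t$.
\item The edge of every variable site has demand $t+2$.
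\item For a constraint~\eqref{eq:constraint} with $n^+$ positive and $n^-$ negative terms, every edge of its site between $\alpha$ and $\beta$ has demand $t+2b-n^++n^-$.
\item Every variable has two \emph{links}, each of demand $1$. One link joins the left corners of its two positive bands on their constraint sites. The other joins the right corners of its two negative bands on their constraint sites.
\end{itemize}

Finally, let $e_\eta$ be the edge $(-\eta,0)$ of the reference site, and define
\[
 \bd^*=\bd_1-\sum_{\pi\in\cP}\Big(\sum_{e\in\pi}\one_e-\one_{\mathrm{ends}(\pi)}\Big)+\varepsilon\one_{e_\eta}.
\]
The rational number $\varepsilon>0$ depends only on $\Sigma$ and is chosen in Section~\ref{sec:finish}. By the choice of $t$, all three vectors are nonnegative. For every semimetric $\delta$,
\begin{equation}\label{eq:dstar}
 \ip{\bd^*}{\delta}=\ip{\bd_1}{\delta}-\sigma(\delta)+\varepsilon\,\delta(e_\eta),\qquad\text{where }\ \sigma(\delta)=\sum_{\pi\in\cP}\exc(\pi).
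\end{equation}

\section{From a Solution to a Network (Proof of Proposition~\ref{prop:simulation}(i))}\label{sec:completeness}

Suppose that $\Sigma(\bb)$ has a solution on a strict layout. Draw each site as an interval on a line, as follows. The terminals of the reference site and of the constraint sites are placed at their marks, and each variable site is $[0,L]$. The ties then determine the lengths of the remaining sites consistently. Give every vertical edge a length $\Lambda$ that exceeds the total length of all sites.

For each variable $z$, let $\mu_z$ be the probability measure on $[0,L]$ with $\mu_z([0,y])=z(y)$ for $y<L$. It has finitely many atoms. For each band of $z$ and each atom $y$, we join the two horizontal sides of the band by a \emph{rung} of length $\Lambda$, at distance $y$ from the left corners. Horizontal edges are subdivided as needed. Let $G$ be the resulting graph.

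\paragraph{The vector $\bd_1$ is feasible.}
Route the demand of each frame edge along that edge. For each band of $z$ and each atom $y$, send $\mu_z(\{y\})$ units of the diagonal demand along the tail site to the rung at $y$, across the rung, and along the head site. We define the capacity of each edge of $G$ to be its load in this routing.

\paragraph{The vector $\bd_2$ is feasible.}
Again route the demand of each frame edge along that edge. Consider a link of $z$ and an atom $y$. Send $\mu_z(\{y\})$ units from one end of the link along its constraint site to the rung at $y$, and across this rung to the site of $z$. Continue across the rung at $y$ of the link's other band, and along that constraint site to the other end. Every rung and every vertical edge is loaded exactly to capacity.

At a point $x$ inside an edge of the site of $z$, the capacity is $t+2(1-z(x))+2z(x)=t+2$, which equals the load.

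Now consider a point $x$ inside an edge of a constraint site. A positive band that covers $x$ contributes $z(x+s)$ to the capacity and $1-z(x+s)$ to the load. For a negative band the two contributions are exchanged. So for $x\in[\alpha,\beta)$, the capacity minus the load is
\[
 t-(t+2b-n^++n^-)+\sum_j\pm\big(2z_j(x+s_j)-1\big)=2\Big(\sum_j\pm z_j(x+s_j)-b\Big)\ge0 .
\]
For other $x$ it is at least $t-n^+-n^-\ge0$. The remaining sites carry no flow.

\paragraph{The vector $\bd^*$ is infeasible.}
Let $\delta$ be the shortest-path metric of $G$. We claim that all paths in $\cP$, and all paths in the routing of $\bd_1$, are shortest paths.

Call the vertical edges and the rungs \emph{crossings}. A path with $j$ crossings has length at least $j\Lambda$, and the parity of $j$ is determined by the sides of its ends. This proves the claim for paths that stay within a site, and for paths of two vertical edges. Each remaining path has one crossing and length below $2\Lambda$, so any shorter path with the same ends also has one crossing and stays in the same two sites. Align these two sites so that each crossing between them joins points with equal coordinates. Our paths are monotone in this coordinate, so they are shortest.

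It follows that $\cost(\delta)=\ip{\bd_1}{\delta}$ and $\sigma(\delta)=0$. By~\eqref{eq:dstar}, $\ip{\bd^*}{\delta}=\cost(\delta)+\varepsilon\eta>\cost(\delta)$. By Theorem~\ref{thm:duality}, $\bd^*$ is infeasible in $G$. This proves Proposition~\ref{prop:simulation}(i).

\begin{remark}\label{rem:pathwidth}
For the solution of Section~\ref{sec:diophantine}, every non-terminal vertex of $G$ lies at one of the positions $0,1,\dots,\tau_r,\tau_r+\eta,\tau_r+2\eta,\dots,\tau_r+1$ of a variable or constraint site. The ends of each rung between non-terminals are at equal or consecutive positions of this list. Sweep through the list, keeping in the current bag all terminals and the two most recent vertices of each site. This gives a path decomposition of width at most $3|T|$.
\end{remark}

\section{From a Network to an Assignment (Proof of Proposition~\ref{prop:simulation}(ii))}\label{sec:soundness}

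The main step is the following lemma. It says that a network which routes $\bd_1$ with little waste must contain an approximate solution of the shift system.

\begin{lemma}\label{lem:key}
Let $\bd_1$ and $\bd_2(\bb)$ be feasible in a network $G$. Let $\delta$ be a semimetric on $V$ whose restriction to $T$ is taut, and let $\Delta=\cost(\delta)-\ip{\bd_1}{\delta}$. Then, on the layout given by Lemma~\ref{lem:taut}, there is an assignment for $\Sigma(\bb)$ with violation at most $C\Delta$.
\end{lemma}

If $\Lambda=0$, then $L=0$ and there is nothing to prove. Otherwise, since both quantities scale linearly with $\delta$, we may assume that $\Lambda=100$. Then every horizontal edge and every site other than the ruler has length at most $1$. Every pair with positive demand in $\bd_1$ is at distance at most $101$.

Fix a routing of $\bd_1$, decomposed into paths $\pi$ that carry flow $f(\pi)$. Let $\idle(e)$ be the unused capacity of the edge $e$. Then
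\begin{equation}\label{eq:waste}
 \Delta=\sum_\pi f(\pi)\exc(\pi)+\sum_{e\in E}\idle(e)\,\delta(e).
\end{equation}
All paths in Sections~\ref{sec:classes}--\ref{sec:cuts} are paths of this routing.

\subsection{Partitioning the Network}\label{sec:classes}

We partition $V$ into a class $V_p$ for each site $p$, containing the terminals of $p$, and one leftover class. An edge is \emph{external} if its ends lie in different classes. Let $N(\pi)$ be the number of external edges on $\pi$. Let $n(\pi)$ be $1$ if the ends of $\pi$ lie in different sites, and $0$ otherwise, so that $N(\pi)\ge n(\pi)$.

\begin{claim}\label{cl:partition}
The partition can be chosen so that
\[
 \omega:=\sum_\pi f(\pi)\big(N(\pi)-n(\pi)\big)+\sum_{e\text{ external}}\idle(e)\ \le\ C\Delta .
\]
\end{claim}

\begin{proof}
For every two sites joined by vertical edges, fix an \emph{origin} $o$ in one of them. For a band, $o$ is the left corner on the tail. For any other rectangle, it is a left corner, and for a single edge it is an end of that edge. Let $p$ be the site of $o$, let $q$ be the other site, and let $h=\delta(o,\cdot)$. By Lemma~\ref{lem:taut}, every pair $u\in p$, $u'\in q$ with positive demand in $\bd_1$ satisfies
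\begin{equation}\label{eq:origin}
 h(u')=h(u)+\delta(u,u'),\qquad h(u)\le1,\qquad 100\le h(u')\le101 .
\end{equation}

Choose $\rho$ uniformly from $[40,60]$. Let $D_p(v)$ be the distance from $v$ to the closest terminal of $p$, and say that $v$ is \emph{near} $p$ if $D_p(v)\le\rho+25$. By Lemma~\ref{lem:taut}(d), a vertex is near at most one site on each side, and a terminal is near only its own site. We assign the vertices as follows.
\begin{itemize}
\item A vertex near exactly one site goes to the class of that site.
\item A vertex $v$ near two joined sites $p,q$, with the origin in $p$, goes to $V_p$ if $h(v)\le\rho$ and to $V_q$ otherwise.
\item All other vertices go to the leftover class.
\end{itemize}

The class of a vertex is determined by comparing at most $C$ functions, each $1$-Lipschitz, with $\rho$. So an edge $e$ is external with probability at most $C\delta(e)$. By~\eqref{eq:waste}, it now suffices to show that $\mathbb E[N(\pi)-n(\pi)]\le C\exc(\pi)$ for every path $\pi$.

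If $\exc(\pi)>1$, this holds because $\mathbb E[N(\pi)]\le C\len(\pi)$ and $\len(\pi)\le102\exc(\pi)$. So assume that $\exc(\pi)\le1$.

If both ends of $\pi$ lie in one site $p$, then $\len(\pi)\le2$. Every vertex of $\pi$ is then near $p$ and no other site, so $N(\pi)=0$.

Otherwise, $\pi$ runs from $u\in p$ to $u'\in q$ as in~\eqref{eq:origin}. For a vertex $v$ of $\pi$, we have $D_p(v)\le h(v)$ and
\[
 D_q(v)\le\delta(v,u')\le\delta(u,u')+1-\delta(u,v)\le h(u')+1-h(v)\le102-h(v).
\]
In particular, both distances are at most $102$. Every other site is on the same side as $p$ or as $q$, so it is at distance at least $98$ from $v$. If $h(v)\le\rho$, then $v$ is near $p$, and if $h(v)>\rho$, then $v$ is near $q$. Hence $v\in V_p$ in the first case and $v\in V_q$ in the second. So $N(\pi)-1=\extra_\rho(\pi)$ for the function $h$. By Lemma~\ref{lem:levels}, its expectation is at most $\exc(\pi)/20$.
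\end{proof}

Fix such a partition, and call $\pi$ \emph{clean} if $N(\pi)=n(\pi)$. A clean path either stays in one class, or has a single external edge, which joins the classes of its two ends. The other paths carry total flow at most $\omega$, and therefore
\begin{equation}\label{eq:unclean}
 \sum_{\pi\text{ not clean}}f(\pi)N(\pi)\le2\omega,\qquad \sum_{\pi\text{ not clean}}f(\pi)\len(\pi)\le101\omega+\Delta .
\end{equation}

\subsection{A Monotone Function for Each Band}

Let $p$ be a variable or constraint site, with leftmost terminal $a_p$ and rightmost terminal $a'_p$. Define $X_p:V\to\bbR$ as $\frac12(\delta(a_p,\cdot)-\delta(a'_p,\cdot))$ plus a constant. We choose the constant so that $X_p$ takes the values $0$ and $L$ on a variable site, and the values of the marks on a constraint site. By Lemma~\ref{lem:taut}(b), $X_p$ has the same value at both ends of every vertical edge that meets $p$.

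Let $B$ be a band with corners $u_1,u_2$ on its tail $p$ and corners $v_1,v_2$ on its head $q$, each pair listed from left to right. Let $\pi$ be a clean path of its diagonal. It runs from $u_1$ to $v_2$ and has one external edge $vv'$, with $v\in V_p$ and $v'\in V_q$. The position at which it crosses can be measured from either site:
\[
 y(\pi)=X_p(v)-X_p(u_1),\qquad y'(\pi)=X_q(v')-X_q(v_1).
\]

\begin{claim}\label{cl:position}
$y(\pi)\le y'(\pi)+\exc(\pi)/2$.
\end{claim}

\begin{proof}
Additivity along the two sites and the triangle inequality give
\begin{align*}
 2y(\pi)&\le\delta(u_1,v)+L-\big(\delta(a'_p,v)-\delta(a'_p,u_2)\big),\\
 2y'(\pi)&\ge\big(\delta(a_q,v')-\delta(a_q,v_1)\big)+L-\delta(v',v_2).
\end{align*}
One of $p,q$ is a variable site, so $a'_p=u_2$ or $a_q=v_1$. In either case, Lemma~\ref{lem:taut}(b) gives
\[
 \delta(a'_p,u_2)+\Lambda+L+\delta(v_1,a_q)=\delta(a'_p,a_q)\le\delta(a'_p,v)+\delta(v,v')+\delta(v',a_q).
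\]
Combining the three bounds, we obtain
\[
 2\big(y(\pi)-y'(\pi)\big)\le\delta(u_1,v)+\delta(v,v')+\delta(v',v_2)-(\Lambda+L).
\]
The right-hand side is at most $\exc(\pi)$, because $\delta(u_1,v_2)=\Lambda+L$.
\end{proof}

For $y\in[0,L)$, let $m_B(y)$ be the total flow on the clean paths $\pi$ of the diagonal of $B$ that have $y(\pi)\le y$. This is a nondecreasing function with values in $[0,1]$.

\subsection{Reading the Constraints from Cuts}\label{sec:cuts}

Let $p$ be a variable or constraint site. Let $J=[0,L)$ in the first case and $J=[\alpha,\beta)$ in the second. For $x\in J$ and a band $B$ at $p$, let $x_B$ be $x$ minus the value of $X_p$ at the left corner of $B$ on $p$. Thus $x_B=x$ on a variable site and $x_B=x+s$ on a constraint site, where $s$ is the shift of $B$. In both cases $x_B\in[0,L)$.

Given a set $Q$ of sites other than $p$, consider the cuts
\[
 S_x=\{v\in V_p:X_p(v)\le x\}\ \cup\ \bigcup_{q\in Q}V_q\qquad(x\in J).
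\]
Let $\mathrm{Out}$ be the set of bands with tail $p$ and head in $Q$. Let $\mathrm{In}$ be the set of bands with head $p$ and tail outside $Q$. These are exactly the bands at $p$ whose diagonals are not separated by $S_x$.

\begin{claim}\label{cl:cut}
There is a function $\err\ge0$ on $J$, with $\int_J\err\le C\Delta$, such that
\[
 c(S_x)\ \le\ \bd_1(S_x)+2\sum_{B\in\mathrm{Out}}\big(1-m_B(x_B)\big)+2\sum_{B\in\mathrm{In}}m_B(x_B)+2\err(x).
\]
\end{claim}

\begin{proof}
An edge leaving $S_x$ is either external, or lies inside $V_p$ and crosses level $x$ of $X_p$. The function $X_p$ is $1$-Lipschitz, so an edge $e$ crosses a set of levels of measure at most $\delta(e)$. Also, $J$ has length at most $1$. Hence, by \eqref{eq:waste}, \eqref{eq:unclean}, and Claim~\ref{cl:partition}, the idle capacity and the paths that are not clean contribute at most $C\Delta$ to $\int_Jc(S_x)\,dx$. We put their contribution into the error term.

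It remains to count how many times each clean path is cut. We call this count \emph{minimal} if it is $1$ when $S_x$ separates the ends of the path and $0$ otherwise. Minimal counts contribute at most $\bd_1(S_x)$ in total. A clean path with no end in $p$ avoids $V_p$, so its count is minimal.

Let $\pi$ be a clean path with an end $u\in p$, and let $u'$ be its other end. By Lemma~\ref{lem:taut}(b), the equality $\delta(a,u')=\delta(a,u)+\delta(u,u')$ holds for $a=a_p$ or for $a=a'_p$. So Lemma~\ref{lem:levels}, applied to $X_p$, gives $\int\extra_x(\pi)\,dx\le\exc(\pi)$. If $\extra_x(\pi)\ge1$, then $\pi$ is cut at most $\extra_x(\pi)+2\le3\extra_x(\pi)$ times, and we put this into the error term.

Suppose now that $\extra_x(\pi)=0$. If $\pi$ serves a horizontal edge, it stays in $V_p$ and its count is minimal. If it serves a vertical edge, it does not cross level $x$, so its count is again minimal.

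Finally, let $\pi$ serve the diagonal of a band $B$. It crosses level $x$ exactly once, so it is cut at most twice. If $S_x$ separates its ends, then by parity it is cut once. Otherwise $B\in\mathrm{Out}\cup\mathrm{In}$, and $\pi$ is cut twice if it crosses level $x$ inside $V_p$, and not at all if it does not.
\begin{itemize}
\item For $B\in\mathrm{Out}$, the crossing lies inside $V_p$ only if $y(\pi)>x_B$. Such paths carry flow at most $1-m_B(x_B)$.
\item For $B\in\mathrm{In}$, the crossing lies inside $V_p$ only if $y'(\pi)\le x_B$. By Claim~\ref{cl:position}, either $y(\pi)\le x_B$ or $x_B<y(\pi)\le x_B+\exc(\pi)/2$. Paths of the first kind carry flow at most $m_B(x_B)$. The second possibility occurs for a set of $x$ of measure at most $\exc(\pi)/2$, and goes into the error term.
\end{itemize}
By~\eqref{eq:waste}, the errors integrate to at most $C\Delta$.
\end{proof}

Since $\bd_2$ is feasible, $c(S_x)\ge\bd_2(S_x)$. Claim~\ref{cl:cut} therefore gives
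\begin{equation}\label{eq:master}
 \tfrac12\big(\bd_2(S_x)-\bd_1(S_x)\big)\ \le\ \sum_{B\in\mathrm{Out}}\big(1-m_B(x_B)\big)+\sum_{B\in\mathrm{In}}m_B(x_B)+\err(x).
\end{equation}

We evaluate the left-hand side for two choices of $Q$. The vertical edges have the same demand in $\bd_1$ and $\bd_2$. Exactly one horizontal edge is separated by $S_x$, and it belongs to $p$. The rest of $\bd_2(S_x)-\bd_1(S_x)$ is the sum over all variables of their \emph{surplus}, defined as the number of separated links minus the number of separated diagonals.

Suppose that a variable is not $p$, is not in $Q$, is not adjacent to $p$ in the incidence graph, and has at most one neighbor in $Q$. Then its surplus is $0$: either none of its pairs is separated, or exactly one link and one diagonal are.

\paragraph{Variable sites.}
Let $p$ be the site of a variable $z$. Let $B$ be one of its positive bands and $B'$ one of its negative bands. Let $Q$ consist of the head of $B$ and the tail of the negative band of $z$ other than $B'$. Then $\mathrm{Out}=\{B\}$ and $\mathrm{In}=\{B'\}$.

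Both links of $z$ and two of its diagonals are separated, so its surplus is $0$. The incidence graph has no $4$-cycle, so all other variables also have surplus $0$. The horizontal edge contributes $2$. Thus~\eqref{eq:master} becomes
\begin{equation}\label{eq:variable}
 m_B(x)\le m_{B'}(x)+\err(x)\qquad\text{for }x\in[0,L).
\end{equation}

\paragraph{Constraint sites.}
Let $p$ be the site of a constraint. For each variable that occurs negatively in it, put three sites in $Q$: that of the variable, that of the other constraint in which it occurs negatively, and that of one constraint in which it occurs positively. Then $\mathrm{Out}$ consists of the $n^-$ negative bands at $p$, and $\mathrm{In}$ consists of the $n^+$ positive bands at $p$.

The girth of the incidence graph is at least $8$. So a variable of this constraint has no neighbors in $Q$ except those added on its own account, and every other variable has at most one neighbor in $Q$. The surpluses are then as follows.
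\begin{itemize}
\item A positive variable of the constraint has one separated link and no separated diagonal.
\item A negative variable of the constraint has two separated links and one separated diagonal.
\item Every other variable has surplus $0$.
\end{itemize}
The separated horizontal edge lies between $\alpha$ and $\beta$, so it contributes $2b-n^++n^-$. Altogether, $\bd_2(S_x)-\bd_1(S_x)=2b+2n^-$. Writing $B_j$ for the band of the $j$-th term, \eqref{eq:master} becomes
\begin{equation}\label{eq:band}
 \sum_j\pm\,m_{B_j}(x+s_j)\ \ge\ b-\err(x)\qquad\text{for }x\in[\alpha,\beta).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Assign to each variable $z$ the pointwise maximum of $m_B$ over its two positive bands $B$. This function is nondecreasing and takes values in $[0,1]$. We have $z\ge m_B$ for each positive band $B$. By~\eqref{eq:variable}, for each negative band $B'$ we have $z\le m_{B'}$ up to an error with integral at most $C\Delta$. Substituting these bounds into~\eqref{eq:band} shows that the violation is at most $C\Delta$.
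\end{proof}

\subsection{Arbitrary Semimetrics}\label{sec:finish}

Assume that every assignment for $\Sigma(\bb)$ has violation at least $\eta/C$, and let $\bd_1$ and $\bd_2(\bb)$ be feasible in $G$. We show that $\bd^*$ is feasible in $G$.

Route each of the two vectors on simple paths, and lower each capacity to the larger of its two loads. It suffices to route $\bd^*$ in this smaller network. The entries of $\bd_2(\bb)$ are bounded independently of $\bb$, and a simple path has at most $2|T|$ edges that meet $T$. So the edges that meet $T$ now have total capacity at most $C$.

Let $\delta$ be any semimetric on $V$. Write $\sigma=\sigma(\delta)$ and $\Delta=\cost(\delta)-\ip{\bd_1}{\delta}$, and note that both are nonnegative. The taut semimetrics on $T$ are the solutions of a fixed system of linear inequalities, and $\delta$ violates each of these by at most $\sigma$. By Theorem~\ref{thm:hoffman}, there is a taut semimetric $\delta'$ on $T$ that differs from $\delta$ by at most $H\sigma$ on every pair, where $H$ depends only on $\Sigma$.

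We extend $\delta'$ to $V$. Give a pair $u,v\in V$ the length $\delta'(u,v)$ if both are terminals, $\delta(u,v)+H\sigma$ if exactly one is a terminal, and $\delta(u,v)$ otherwise. Let $\delta''$ be the resulting shortest-path semimetric. A path between terminals $u,v$ through non-terminals only has length at least $\delta(u,v)+2H\sigma\ge\delta'(u,v)$. Hence $\delta''$ agrees with $\delta'$ on $T$.

Only edges that meet $T$ can be longer in $\delta''$ than in $\delta$, and by at most $H\sigma$. Therefore
\[
 \cost(\delta'')-\ip{\bd_1}{\delta''}\le\Delta+C\sigma .
\]
The layout of $\delta'$ has $\eta=\delta'(e_\eta)$. Lemma~\ref{lem:key} and our assumption now give $\delta'(e_\eta)\le C(\Delta+\sigma)$. Consequently,
\[
 \delta(e_\eta)\le W(\Delta+\sigma)
\]
for a positive integer $W$ that depends only on $\Sigma$. The choice of $W$ does not involve $\bd^*$, so we may set $\varepsilon=1/W$. By~\eqref{eq:dstar},
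\[
 \ip{\bd^*}{\delta}\le\ip{\bd_1}{\delta}-\sigma+(\Delta+\sigma)=\cost(\delta).
\]
This holds for every $\delta$, so $\bd^*$ is feasible by Theorem~\ref{thm:duality}. The proof of Proposition~\ref{prop:simulation} is complete.

\section{Future Directions}

We close with three questions that our proof does not settle.

\begin{direction}
Find the least number of terminals for which domination is undecidable.
\end{direction}

It is at least $6$ by~\cite{CT24}, and six terminals already force unbounded size~\cite{KM23}. Our construction uses far more. A six-terminal version would have to store the shift system in the entries of the demands, whereas we store it in the frame.

\begin{direction}
Determine whether one can decide if a given rational polytope equals $\cD(G)$ for some network $G$.
\end{direction}

Theorem~\ref{thm:main} does not answer this, because the rest of the polytope of our network depends on the solution of the Diophantine equation. If the size of the smallest exact flow sparsifier is bounded by a computable function of the bit complexity of $\cD(G)$, then this problem is decidable.

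\begin{direction}
Determine whether domination is decidable for planar networks.
\end{direction}

Our counterexamples have bounded pathwidth, so they exclude a fixed minor. They are not planar, since the helpers alone span a large complete bipartite graph.

\appendix

\section{Proof of Lemma~\ref{lem:normal}}\label{app:normal}

Let $z$ be a variable with $p$ positive and $q$ negative occurrences. Replace it by copies $z^{(-3q)},\dots,z^{(0)},\dots,z^{(3p)}$, and add the \emph{chain constraints}
\[
 z^{(i)}(x)-z^{(i+1)}(x)\ge0\qquad\text{for }x\in[0,L),\quad -3q\le i<3p .
\]
Substitute $z^{(3j)}$ for the $j$-th positive occurrence of $z$, and $z^{(-3j)}$ for the $j$-th negative occurrence. Each copy now occurs at most twice with each sign. Bring both counts to exactly two by adding one-term constraints $z^{(i)}(x)\ge0$ and $-z^{(i)}(x)\ge-1$ on $[0,L)$, which every assignment satisfies. Let $\Sigma'$ be the result of doing this for every variable.

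The incidence graph of $\Sigma'$ is simple, because distinct occurrences receive distinct copies. The one-term constraints are leaves, and the copies together with the chain constraints form disjoint paths. So every cycle passes through an original constraint, and also runs along a chain between two copies that carry original occurrences. Two such copies are at least three chain constraints apart, so the cycle has at least $6+2=8$ edges. Thus $\Sigma'$ is normal.

A solution of $\Sigma(\bb)$ gives a solution of $\Sigma'(\bb)$ by setting all copies of $z$ equal to $z$. Conversely, take an assignment for $\Sigma'(\bb)$ with violation $\nu$, and set $z=z^{(0)}$. Let $e_z=\sum_i(z^{(i+1)}-z^{(i)})^+$, so that $\int_0^Le_z\le\nu$. For all $j\ge1$ we have $z\ge z^{(3j)}-e_z$ and $z\le z^{(-3j)}+e_z$. Hence restoring one term of an original constraint increases its violation by at most $\nu$. If $\Sigma$ has $n$ terms in total, the resulting assignment has violation at most $(n+1)\nu$. \qed

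\end{document}
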